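# An elementary proof that the Orr invariant is equivalent to the tree part of the Kontsevich invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nosaka proved that the Orr invariant of degree $k$ of a based link is equivalent to the tree reduction of the Kontsevich invariant in degrees $<2k$. We give a direct proof from textbook facts. It uses neither the Igusa–Orr computation of $\pi_3(K_k)$ nor the Habegger–Masbaum theorem, and it reproves both. The Orr invariant is read off from the Fox derivatives of one surface relator, which also shows that the equivalence is linear.

## 1. Introduction

### Definitions

Let $F$ be the free group on $x_1,\dots,x_q$, with lower central series $F=F_1\supset F_2\supset\cdots$ and completion $\hat F=\varprojlim F/F_n$. We write ${}^ab=aba^{-1}$ and $[a,b]={}^ab\,b^{-1}$. The groups $L_n=F_n/F_{n+1}$ form the free Lie ring $L\subset\mathbb Z\langle X_1,\dots,X_q\rangle$. Put $r_n=\operatorname{rank}L_n$.

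**Longitudes.** Every based link is the closure $\overline T$ of a string link $T\subset D^2\times[0,1]$. Our string links have $q$ strands and are framed; an unframed one is given the zero framing. Products are stacked from bottom to top.

Let $Y$ be the exterior of $T$, and let $\pi=\pi_1Y$, based at a point of $\partial D^2\times 0$. Let $v$ be the vertical segment over this point. The bottom meridians are denoted $x_i$. The longitude $l_i$ goes up along the $i$th strand and returns along $v$, so $l_i^{-1}x_il_i$ is the $i$th top meridian. The surface $\Sigma=\partial Y$ has a cell structure with one vertex, edges $x_i,l_i$, and one face with boundary word
$$\rho=(l_1^{-1}x_1l_1)\cdots(l_q^{-1}x_ql_q)\,(x_1\cdots x_q)^{-1}.$$

By Stallings' theorem [S], $F/F_n\cong\pi/\pi_n$ for all $n$, so $l_i$ defines an element $\lambda_i(T)\in\hat F$. Modulo $F_n$, these elements encode the Milnor invariants of length $\le n$. Let $SL_k$ be the monoid of string links with all $\lambda_i\equiv1 \bmod F_k$. Equivalently, the $\bar\mu$-invariants of $\overline T$ of length $\le k$ vanish. This is the hypothesis $\mathfrak A_{k+1}$ of [N].

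**The Orr invariant** [O]. Let $B$ be a $K(F/F_k,1)$ whose 1-skeleton $W$ is the wedge of the circles $x_i$. Let $K_k=B\cup cW$, where $cW$ is the cone on $W$. For $T\in SL_k$, the exterior of $\overline T$ maps to $B$ so that the basing arcs go to the vertex and the $i$th boundary torus projects along its longitudes onto $x_i$. Coning extends this map to $S^3\to K_k$. Its class is $\theta_k(T)\in\pi_3(K_k)$.

**The tree reduction.** Let $Z(T)$ be the framed Kontsevich invariant, with one fixed parenthesization at both ends. It lies in the completed rational algebra of Jacobi diagrams on $q$ strands. Let $Z^t(T)$ be its image modulo the diagrams whose dashed graph has a cycle. The primitive elements of degree $n$ of this quotient form the space $\mathcal P_n$ of trees with $n+1$ legs coloured by $1,\dots,q$, modulo AS and IHX. We write $O(n)$ for terms of degree $\ge n$.

**Theorem.** *Let $k\ge1$.*

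**(a)** *For $T,T'\in SL_k$,*
$$\theta_k(T)=\theta_k(T')\iff \lambda_i(T)\equiv\lambda_i(T') \bmod F_{2k}\ \text{ for all } i\iff Z^t_{<2k}(T)=Z^t_{<2k}(T').$$

**(b)** *There is an injective homomorphism $\Phi:\pi_3(K_k)\to(F_k/F_{2k})^q$ with $\Phi(\theta_k(T))=(\lambda_1(T),\dots,\lambda_q(T))$ for all $T\in SL_k$.*

**(c)** *There is a linear isomorphism $\pi_3(K_k)\otimes\mathbb Q\to\bigoplus_{n=k}^{2k-1}\mathcal P_n$ that takes $\theta_k(T)$ to $Z^t_{<2k}(T)-1$ for all $T\in SL_k$.*

### Previous work

The equivalence (a) is Nosaka's theorem [N]. It builds on two substantial results.

- Igusa and Orr [IO] computed $H_3(F/F_k)$ and $\pi_3(K_k)$ by spectral sequences, and determined when $\theta_k$ vanishes.
- Habegger and Masbaum [HM] expressed the Milnor invariants in terms of $Z^t$, and identified the first nonvanishing terms of the two.

Nosaka's proof also uses Orr's realization and additivity theorems [O], Massuyeau's fission isomorphism and special expansions [M1, M2], Kodani's infinitesimal Morita–Milnor homomorphism [K], and a chain-level comparison of group homology with Lie algebra homology. In place of (b) he obtains a bijection of rational vector spaces, which he conjectures to be an isomorphism.

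### What is new

The proof below uses none of those results. It has three steps.

1. Conjugation by $Z^t(T)$ is the Artin action of $T$ (§2).
2. By the Hurewicz theorem, $\pi_3(K_k)$ embeds in a *first* homology group, where $\theta_k(T)$ is computed by differentiating $\rho$ (§3).
3. That group is detected modulo $F_{2k}$, because the Jacobi identity only has to be checked when one entry is a generator (§4).

Steps 2 and 3 are, to my knowledge, new. They give the explicit map $\Phi$, and hence the linear correspondence that Nosaka asked for, over $\mathbb Z$.

Step 1 is a short proof of a result of [HM]. Its auxiliary strand comes from [BN, HM]. Using conjugation instead of strand doubling follows the treatment of braids in [AET] and of homology cylinders in [M1]. The group $E$ in Step 3 was suggested by the nonabelian tensor product of Brown and Loday [BL], but their theory is not needed.

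## 2. The Kontsevich invariant and the longitudes

**Proposition 1.** *For any string links $T,T'$ and any $n\ge1$, we have $Z^t(T)=Z^t(T')+O(n)$ if and only if $\lambda_i(T)\equiv\lambda_i(T')\bmod F_n$ for all $i$.*

We use the following standard facts [CDM, BN]. Here $t_{ij}$ is the chord joining strands $i$ and $j$.

- **(Z1)** $Z$ is multiplicative. Adding a vertical strand on the right, outside all parentheses, adds an empty strand to $Z$.
- **(Z2)** $Z(T)$ is group-like. Its degree one part is $\frac12\sum_{i,j}\mathrm{lk}_{ij}\,t_{ij}$, where $(\mathrm{lk}_{ij})$ is the linking matrix.
- **(Z3)** A crossing of sign $\pm$ contributes the local factor $\exp(\pm t/2)$, where $t$ is the chord joining its two branches. A unit change of the $i$th framing contributes $\exp(\pm t_{ii}/2)$.
- **(PBW)** Averaging over the orders of the legs is a coalgebra isomorphism from diagrams with coloured legs, modulo AS and IHX, to diagrams on strands.

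*Proof.* **An auxiliary strand.** Add a strand $*$ on the right. Call a diagram *bad* if some dashed component has a cycle or has at least two legs on $*$. Let $\mathcal B$ be the algebra of diagrams modulo the bad ones. Adding an empty strand lets us regard $Z^t(T)$ as an element of $\mathcal B$.

By STU, exchanging two adjacent legs changes a diagram by the diagram in which they are fused into one leg. Fusing keeps a bad diagram bad, and fusing two legs of one component creates a cycle. By induction on the number of legs, the PBW isomorphism therefore matches the spans of the bad diagrams on its two sides. So the trees with at most one $*$-leg, modulo AS and IHX, embed in $\mathcal B$, and the order of the legs of a tree is immaterial. The commutator of two trees is the sum of all fusions of a leg of the first with a leg of the same colour of the second.

In particular, the trees with exactly one $*$-leg, viewed as rooted trees, form the free Lie algebra $L\otimes\mathbb Q\subset\mathcal B$ on the chords $X_i=t_{i*}$. For $z\in\mathcal P_n$, let $\eta_iz\in L_n\otimes\mathbb Q$ be the sum of all ways of recolouring one $i$-leg by $*$. The commutator rule gives
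$$[z,X_i]=[X_i,\eta_iz].\tag{1}$$
If all $\eta_iz$ vanish, then $z=0$, because restoring the colours and summing over $i$ gives $(n+1)z$.

**The Artin action.** For $\gamma\in\pi$, add to $T$ a strand $*$ homotopic to $\gamma v$. Let $\zeta(\gamma)\in\mathcal B$ be the Kontsevich invariant of the result. By (Z3), changing the framing or a self-crossing of the new strand contributes only bad diagrams. So $\zeta$ is well defined, and we extend it linearly to $\mathbb Z\pi$.

The meridians normally generate $\pi$. Hence the $n$th power of the augmentation ideal of $\mathbb Z\pi$ is spanned by the products $g_0(x_{i_1}-1)g_1\cdots(x_{i_n}-1)g_n$. Such a product is an alternating sum over $n$ crossing changes, so $\zeta$ sends it into $O(n)$ by (Z3). Thus $\zeta(\gamma)$ modulo $O(n)$ depends only on $\gamma$ modulo $\pi_n$.

For the trivial string link, $\zeta$ is a homomorphism $\epsilon:F\to\mathcal B^\times$ with $\epsilon(x_i)=1+X_i+O(2)$. Consequently $\epsilon(a)=1+\bar a+O(n+1)$ for $a\in F_n$ with class $\bar a\in L_n$, and $\epsilon$ extends to $\hat F$.

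For general $T$, (Z1) gives $\zeta(g)=\epsilon(g)Z^t(T)$ when $g$ is a word in the bottom meridians. For a top meridian it gives $\zeta(l_i^{-1}x_il_i)=Z^t(T)\epsilon(x_i)$. Expressing the top meridian by the bottom ones modulo each $\pi_n$, we obtain
$$Z^t(T)\,\epsilon(x_i)\,Z^t(T)^{-1}=\epsilon(\lambda_i^{-1}x_i\lambda_i).\tag{2}$$

**Induction on $n$.** For $n=1$ both conditions are empty. For $n=2$ both say that the linking matrices agree. Suppose both hold for some $n\ge2$, and write
$$Z^t(T')=(1+z+O(n+1))\,Z^t(T),\qquad \lambda_i(T')=\lambda_i(T)\,a_i .$$
Here $a_i\equiv1\bmod F_n$, and $z\in\mathcal P_n$ by (Z2). Subtracting the identities (2) for $T$ and $T'$ gives $[z,X_i]=[X_i,\bar a_i]$ in degree $n+1$. A Lie element of degree $\ge2$ that commutes with $X_i$ is zero, so (1) yields $\eta_iz=\bar a_i$. Hence $z=0$ if and only if all $\bar a_i=0$. ∎

## 3. A formula for the Orr invariant

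Fix $k$ and put
$$K=K_k,\qquad R=F_k,\qquad G=F/F_{k+1},\qquad N=R/[R,R],\qquad M=R/F_{2k}.$$
Conjugation makes $N$ and its quotient $M$ into $G$-modules on which $R$ acts trivially. Let $I$ be the augmentation ideal of $\mathbb ZG$. Tensor products with $I$ are taken over $\mathbb ZG$. Set
$$U=I\otimes N,\qquad \nu:U\to N,\quad \nu(\xi\otimes n)=\xi n,\qquad V=\ker\nu=H_1(G;N).$$

The products $x_1\cdots x_i$ form a basis of $F$. So the elements $\xi_i=x_1\cdots x_{i-1}(x_i-1)$ form a right module basis of the augmentation ideal $I_F\subset\mathbb ZF$. The kernel of $I_F\to I$ lies in $I_F^{k+1}$, and $I_F^kM=0$. Therefore
$$I\otimes M=\bigoplus_i\xi_i\otimes M\cong M^q.\tag{3}$$

**Proposition 2.** *There is an exact sequence*
$$0\to\pi_3(K)\xrightarrow{\ h\ }V\to{\textstyle\bigwedge^2}L_k\to0$$
*such that, for $T\in SL_k$, the image of $h(\theta_k(T))$ in $I\otimes M$ is $\sum_i\xi_i\otimes\lambda_i(T)$.*

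We first recall the cap product in explicit form. Let $(P,Q)$ be a pair with a homomorphism $\pi_1P\to G$, and let $C_*$ be the relative chain complex of its $G$-cover. A class $z\in H_3(P,Q;\mathbb Z)$ lifts to a chain $c\in C_3$ with $\partial c\in IC_2=I\otimes C_2$. For an equivariant cocycle $e:C_2\to N$, put
$$e\cap z=(1\otimes e)(\partial c)\in V.$$
This depends only on $z$ and the class of $e$, and it is natural in the pair.

Suppose that the only homology of $C_*$ is $H_2$, and that $e$ identifies it with $N$. Then $H_2(I\otimes C_*)=I\otimes N$. The long exact sequence of $IC_*\subset C_*$ shows that $e\cap{}$ is an isomorphism $H_3(P,Q)\to V$.

*Proof of Proposition 2.* **The exact sequence.** The space $K$ is simply connected, and $\pi_2K=H_2(B,W)=R/[F,R]=L_k$. Let $\mathbb T$ be the torus with fundamental group $L_k$. Let $p:K'\to K$ be the principal $\mathbb T$-bundle whose connecting map $\pi_2K\to\pi_1\mathbb T$ is the identity. Then $K'$ is 2-connected, so
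$$\pi_3K=\pi_3K'=H_3K'.$$
Trivialize the bundle over $cW$, and put $B'=p^{-1}B$ and $W'=W\times\mathbb T$. By excision, the sequence of the pair $(K',cW\times\mathbb T)$ reads
$$H_3\mathbb T\to H_3K'\to H_3(B',W')\to H_2\mathbb T\to0.$$
The map $H_*\mathbb T\to H_*K'$ is linear over the Pontryagin ring $H_*\mathbb T=\bigwedge^*L_k$ and kills $H_1\mathbb T$. So the first arrow is zero. It remains to identify $H_3(B',W')$ with $V$.

The group $\pi_1B'$ is an extension of $F/R$ by $L_k$. The section $W\times1$ gives a homomorphism $F\to\pi_1B'$. By the choice of the bundle, its restriction to $R=\pi_2(B,W)$ is, up to sign, the projection $R\to L_k$. It therefore identifies $\pi_1B'$ with $G$.

Let $\tilde B$ be the universal cover of $B$, and let $\tilde W$ be its 1-skeleton. The only homology of $(\tilde B,\tilde W)$ is $H_2=H_1\tilde W=N$. This identification is given by the cocycle $e$ that assigns to each 2-cell of $B$ its attaching word. The universal cover of $B'$ is a bundle over $\tilde B$ with contractible fibre. So the observation before the proof applies, and $p^*e\cap{}$ is an isomorphism $H_3(B',W')\to V$. This defines $h$ and gives the exact sequence.

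**The formula.** The closure $Y^c$ of $S^3\setminus Y$ is a regular neighbourhood of $\overline T$ together with its basing arcs. So $\theta_k(T)$ is represented by a map $f$ with $f(Y)\subset B$ and $f(Y^c)\subset cW$. On $Y$ it induces the projection $\pi\to F/R$. Its restriction $\Sigma\to W$ sends $x_i\mapsto x_i$ and $l_i\mapsto1$.

Lift $f$ to a based map $S^3\to K'$. Each $x_i$ bounds a disc in $Y^c$, so the $\mathbb T$-component of its image is null-homotopic. The lift therefore induces the canonical map $\pi\to G$. By naturality,
$$h(\theta_k(T))=f^*e\cap[Y,\Sigma].$$

Up to homotopy, we may assume that $Y$ is a complex containing $\Sigma$ with no further vertex, and that $f$ is cellular. The free group on the edges of $Y$ has a homomorphism $\varphi$ to $F$, induced by $f$. It also has a homomorphism $\psi$ to $\pi/\pi_{2k}=F/F_{2k}$. These agree modulo $R$. Hence
$$d(w)=\varphi(w)\psi(w)^{-1}\in M$$
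is a crossed homomorphism, that is, an equivariant cellular 1-cochain on $Y$. If $w$ bounds a 2-cell, then $d(w)=\varphi(w)$. So $f^*e=d\circ\partial$ with coefficients in $M$. In additive notation, $d(x_i)=0$ and $d(l_i)=-\lambda_i$.

In the $G$-cover of $Y$, let $s$ be the based lift of the face of $\Sigma$, and let $c$ lift the fundamental cycle. Then $\partial c-s\in IC_2$. (The opposite orientation convention is absorbed by changing the sign of $h$.) In $I\otimes M$ we get
$$f^*e\cap[Y,\Sigma]=(1\otimes d\partial)(\partial c-s)=-(1\otimes d)(\partial s)=\sum_i\frac{\partial\rho}{\partial l_i}\otimes\lambda_i,$$
because the coefficients of $\partial s$ are the Fox derivatives of $\rho$. The $l_j$ are central in $G$, so $\partial\rho/\partial l_i=\xi_il_i^{-1}$ in $\mathbb ZG$. Since $l_i$ acts trivially on $M$, the formula follows. ∎

## 4. Nothing is lost modulo $F_{2k}$

**Proposition 3.** *The map $V\to I\otimes M$ is injective.*

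We use a special case of the Artin–Rees lemma for nilpotent groups (see [BD]), and recall its proof.

**Lemma.** *Let $G$ be a finitely generated nilpotent group with augmentation ideal $I$. Let $U$ be a finitely generated $G$-module, and let $V$ be a submodule with $IV=0$. Then $V\cap I^mU=0$ for some $m$.*

*Proof.* The ring $\mathbb ZG$ is Noetherian. After dividing by a submodule maximal among those meeting $V$ in $0$, we may assume that every nonzero submodule meets $V$ nontrivially. We show that a power of $I$ kills $U$, by induction on the length of a central series of $G$ with cyclic factors.

Let $g$ generate the bottom term of the series, and put $t=g-1$. The kernels of the powers of $t$ stabilize, so $t^jU\cap\ker t=0$ for some $j$. Since $V\subset\ker t$, this forces $t^jU=0$. Each quotient $\ker t^{i+1}/\ker t^i$ embeds in the $G/\langle g\rangle$-module $\ker t$, which is killed by a power of $I$ by induction. ∎

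*Proof of Proposition 3.* Write $\bar w\in N$ for the class of $w\in R$. Let $G$ act on $U=I\otimes N$ by left multiplication on $I$. This module is finitely generated, since $I$ and $N$ are. For $\xi\in I$ we have $\xi u=\xi\otimes\nu(u)$, so $IV=0$. Also
$$(r-1)\otimes\bar w=0\qquad(r\in F_k,\ w\in F_{k+1}),\tag{4}$$
because $\bar w\in IN$, while $r$ is central in $G$ and acts trivially on $N$.

**Step 1: lifting commutators.** Define the group
$$E=\{(w,u)\in F_{k+1}\times U:\ \bar w=\nu(u)\}.$$
The projection $\mu:E\to F_{k+1}$ is onto, with kernel $V$. The group $F$ acts diagonally on $E$, and conjugation by $y\in E$ is the action of $\mu(y)$. For $a\in F$, $b\in F_{k+1}$ and any lift $\tilde b\in E$, the commutator in $E\rtimes F$ is
$$[a,\tilde b]=\big([a,b],\,(a-1)\otimes\bar b\big)=:\langle a,b\rangle .$$

Put $E_n=E$ for $n\le k+1$, and $E_{n+1}=[F,E_n]$ for $n>k$. These subgroups are normal in $E\rtimes F$, and $\mu(E_n)=F_n$ for $n>k$. The three subgroup lemma gives $[F_i,E_j]\subset E_{i+j}$, and hence also $[E_i,E_j]\subset E_{i+j}$. So the series $E_n\rtimes F_n$ has an associated graded Lie ring, and the groups $\mathfrak e_n=E_n/E_{n+1}$ form a graded $L$-module.

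For $j>k$, it follows that $\langle\ ,\ \rangle$ induces bilinear maps $L_i\times L_j\to\mathfrak e_{i+j}$, given by $\langle a,\mu y\rangle=a\cdot y$. The module identity becomes
$$\langle[a,b],c\rangle=\langle a,[b,c]\rangle-\langle b,[a,c]\rangle\qquad(\deg c>k).\tag{5}$$

**Step 2: $\mu:\mathfrak e_n\to L_n$ is injective for $n>2k$.** Define a graded bracket on
$$L'=L_1\oplus\dots\oplus L_{n-1}\oplus\mathfrak e_n .$$
In total degree $<n$ it is the bracket of $L$, and in total degree $>n$ it is zero. If $\deg a+\deg b=n$, then one of the two degrees exceeds $k$. We define the bracket to be $\langle a,b\rangle$ if $\deg b>k$, and $-\langle b,a\rangle$ if $\deg a>k$. This is consistent and alternating, since $\langle a,b\rangle=([a,b],0)$ for $a,b\in F_{k+1}$. As $E_n=[F,E_{n-1}]$, the ring $L'$ is generated by $L_1$.

We check the Jacobi identity for homogeneous $x,b,c$ with $\deg x=1$. Only total degree $n$ is in question. If $b$ or $c$ has degree $>k$, the identity is (5). Otherwise both have degree exactly $k$. Choose representatives in $F$ and consider
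$$\langle{}^xb,[c,x]\rangle\,\langle{}^cx,[b,c]\rangle\,\langle{}^bc,[x,b]\rangle\in E_n .$$
Its first coordinate is $1$ by the Hall–Witt identity. Its second coordinate is $0$, by (4) and because $\overline{[b,c]}=0$. Its class in $\mathfrak e_n$ is the Jacobi sum, which therefore vanishes.

Thus $\operatorname{ad}x$ is a derivation of $L'$ for every $x\in L_1$. The elements $a$ for which $\operatorname{ad}a$ is a derivation form a subring, since for them $\operatorname{ad}[a,b]=[\operatorname{ad}a,\operatorname{ad}b]$. So $L'$ is a Lie ring generated by $L_1$. As $L$ is free, there is a surjection $L_n\to\mathfrak e_n$ whose composite with $\mu$ is the identity. This proves the claim.

**Step 3: conclusion.** By Step 2, $V\cap E_n\subset E_{n+1}$ for all $n>2k$. For $n>k$, the second coordinate of an element of $E_n$ lies in $I^{n-k-1}U$. The Lemma now gives
$$V\cap E_{2k+1}=0.$$

Suppose $u\in V$ maps to zero in $I\otimes M$. Then $u=\sum_j(a_j-1)\otimes\bar b_j$ with $a_j\in F$ and $b_j\in F_{2k}$. Hence
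$$\prod_j\langle a_j,b_j\rangle=(w,u)\in E_{2k+1},$$
where $w\in F_{2k+1}$. Moreover $w\in[R,R]$, since $\bar w=\nu(u)=0$.

The commutator map $\bigwedge^2L_k\to[R,R]/[F_k,F_{k+1}]$ is onto. Its composite to $L_{2k}$ is injective, as one sees in the tensor algebra. Therefore $w\in[F_k,F_{k+1}]$. By (4), $(w,0)$ is a product of elements $\langle r,b\rangle^{\pm1}$ with $r\in F_k$ and $b\in F_{k+1}$, so it lies in $E_{2k+1}$. Thus $(1,u)\in V\cap E_{2k+1}$, and $u=0$. ∎

## 5. Proof of the Theorem

**(a) and (b).** Let $\Phi$ be the composite
$$\pi_3(K)\xrightarrow{\ h\ }V\to I\otimes M\cong M^q,$$
where the last map is (3). Propositions 2 and 3 give (b), and hence the first equivalence in (a). The second equivalence is Proposition 1 with $n=2k$.

**(c).** We first count dimensions. The map $\nu$ sends $U$ onto the image of $F_{k+1}$ in $N$. It sends the kernel of $U\to I\otimes M$ onto the image of $F_{2k+1}$. By Proposition 3, the sequence
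$$0\to V\to M^q\to F_{k+1}/F_{2k+1}[R,R]\to0$$
is therefore exact. As in Step 3 above, the image of $[R,R]$ in $L_{2k}$ is isomorphic to $\bigwedge^2L_k$. Together with Proposition 2, this shows that $\pi_3(K)$ is free abelian of rank $\sum_{n=k}^{2k-1}(qr_n-r_{n+1})$, which recovers the computation of Igusa and Orr. The standard count of trees is $\dim\mathcal P_n=qr_n-r_{n+1}$ [L]. So the two spaces in (c) have the same dimension.

Next, both invariants are additive on $SL_k$. For $T\in SL_k$, Proposition 1 gives $Z^t(T)=1+O(k)$. So $\tau(T)=Z^t_{<2k}(T)-1$ is additive. It equals $\log Z^t(T)$ modulo $O(2k)$, and hence lies in $\bigoplus_{n=k}^{2k-1}\mathcal P_n$.

For the longitudes, stacking gives $\lambda_i(TT')=\lambda_i(T)\,\alpha(\lambda_i(T'))$, where $\alpha(x_j)=\lambda_j(T)^{-1}x_j\lambda_j(T)$. The automorphism $\alpha$ is the identity on $F/F_{k+1}$. By the three subgroup lemma, it is then the identity on $F_k/F_{2k}$. So the longitudes are additive in $M$, and $\theta_k$ is additive by (b).

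By (a) and additivity, the rule
$$\theta_k(T)-\theta_k(T')\longmapsto\tau(T)-\tau(T')$$
is a well-defined isomorphism between the subgroups generated by the values of the two invariants. Tensor it with $\mathbb Q$ and extend it to the ambient spaces, which have equal dimension. This proves (c). ∎
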